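\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\title{Small Extended Formulation for Knapsack Cover Inequalities\\ from Binary Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\xc}{\mathrm{xc}}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
The knapsack cover inequalities bring the integrality gap of the min-knapsack problem down to $2$, but there are exponentially many of them. Bazzi, Fiorini, Huang and Svensson showed that a weakened form of these inequalities has an extended formulation of size $(1/\varepsilon)^{O(1)}n^{O(\log n)}$, with integrality gap at most $2+\varepsilon$. Their proof goes through monotone circuits, Karchmer-Wigderson games and randomized communication protocols.

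We give a short, self-contained proof that needs none of these tools. It also removes $\varepsilon$: the formulation has size $n^{(1+o(1))\log_2 n}$, implies every knapsack cover inequality exactly, and has integrality gap at most $2$.

The construction cuts the binary expansions of the item sizes in half, takes a disjunction over the carry, and recurses on both halves. It is correct because the knapsack cover inequalities of two constraints imply those of their sum.
\end{abstract}

\section{Introduction} \label{sec:intro}

In the \emph{min-knapsack problem} we are given item sizes $s \in \R^n_{\geqslant 0}$, a demand $D \geqslant 0$ and costs $c \in \R^n_{\geqslant 0}$, and we minimize $c^\intercal x$ over
\[
X(s,D) := \{x \in \{0,1\}^n \mid s^\intercal x \geqslant D\}\,.
\]
A linear programming (LP) relaxation is a polyhedron $R \supseteq X(s,D)$, which may depend on $s$ and $D$ but not on $c$. Its \emph{integrality gap} is at most $\alpha$ if, for every $c \geqslant 0$, the minimum over $X(s,D)$ is at most $\alpha$ times the minimum over $R$. Each row of a capacitated covering problem is a min-knapsack constraint, so small relaxations with a small gap are useful well beyond min-knapsack itself.

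\paragraph{State of the Art.}
The relaxation $\{x \in [0,1]^n \mid s^\intercal x \geqslant D\}$ has unbounded integrality gap. Write $s(A) := \sum_{i \in A} s_i$ for $A \subseteq [n]$. Carr, Fleischer, Leung and Phillips~\cite{CFLP00} obtained a gap of $2$ by means of the \emph{knapsack cover inequalities}
\begin{equation} \label{eq:KC}
\sum_{i \notin A} \min\{s_i, U\}\, x_i \geqslant U
\qquad \text{for all } A \subseteq [n] \text{ with } U := D - s(A) > 0\,.
\end{equation}
We denote by $K(s,D)$ the set of all $x \in [0,1]^n$ that satisfy~(\ref{eq:KC}).

The first relaxation of subexponential size with a constant gap is due to Bazzi, Fiorini, Huang and Svensson~\cite{BFHS18}. Their main theorem gives, for every $\varepsilon \in (0,1)$, an extended formulation of size $(1/\varepsilon)^{O(1)} n^{O(\log n)}$ with integrality gap at most $2+\varepsilon$. They design a randomized communication protocol whose expected output is the slack of a weakened version of~(\ref{eq:KC}). The protocol discretizes three quantities, treats large and small items separately, and plays a Karchmer-Wigderson game~\cite{KW90} on the monotone circuits of Beimel and Weinreb~\cite{BW06}. It is then converted into a nonnegative factorization, and the factorization into an LP.

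Fiorini, Huynh and Weltge~\cite{FHW17} later gave an explicit construction with gap $2+\varepsilon$ (see also the account in~\cite{FMMS18}). Their method turns a monotone formula directly into an LP. For knapsack constraints, the formula is again supplied by~\cite{BW06}.

\paragraph{Main Result.}
We prove the theorem of Bazzi \emph{et al.} in the following stronger form, in which a single formulation serves for all $\varepsilon$. Logarithms are in base $2$.

\begin{theorem} \label{thm:main}
For all item sizes $s \in \R^n_{\geqslant 0}$ and every demand $D \geqslant 0$, there is a polytope $R$ with
\[
X(s,D) \subseteq R \subseteq K(s,D)
\]
that has an extended formulation of size at most $n^{(1+o(1))\log n}$. In particular, $R$ is an LP relaxation of min-knapsack with integrality gap at most $2$.
\end{theorem}

The proof uses only textbook facts about polyhedra, chiefly Balas' formulation for a union of polytopes, Carath\'eodory's theorem and Cramer's rule. No result of~\cite{BFHS18} or of circuit complexity is used, and the bound of Carr \emph{et al.} is reproved.

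\paragraph{From Binary Expansions to Extended Formulations.}
Suppose that the sizes are $L$-bit integers. Once we know the carry that the lower $L/2$ bits must supply to the upper $L/2$ bits, the constraint $s^\intercal x \geqslant D$ splits into two constraints with $L/2$-bit sizes. Only $n+1$ values of the carry matter. After $\log L$ rounds of splitting, we are left with $(2n+2)^{\log L}$ constraints with $0/1$ sizes, and such a constraint implies its own knapsack cover inequalities. The point is that nothing is lost on the way back up, because the knapsack cover inequalities of the two halves imply those of the whole.

\paragraph{Related Works.}
The ingredients of the proof have the following precedents.
\begin{itemize}
\item Following the carries between bit positions is the idea behind the monotone circuits for weighted threshold functions of Beimel and Weinreb~\cite{BW06} and of Chen, Oliveira and Servedio~\cite{COS17}. Our recursion is a polyhedral version of that idea.
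\item Building a relaxation by reading AND as intersection and OR as convex hull is the method of Fiorini, Huynh and Weltge~\cite{FHW17}, which rests on Balas' disjunctive programming~\cite{Balas79}.
\item Bodur, Del Pia, Dey, Molinaro and Pokutta~\cite[Theorem~4]{BDDMP16} used the knapsack cover inequalities of the individual rows of a covering problem to approximate the cuts obtainable from nonnegative combinations of the rows. Lemma~\ref{lem:sum} below expresses the same phenomenon, and we claim no novelty for it.
\item The determinant bound that handles real sizes is the classical argument for bounding the weights of a threshold function, see Muroga~\cite{Muroga71}.
\end{itemize}
Our contribution is the observation that the full system~(\ref{eq:KC}) can serve as the induction hypothesis in the carry recursion. In~\cite{BFHS18} the circuit is a black box that finds one item outside $A$, and the rest of the protocol is needed to account for the coefficients in~(\ref{eq:KC}). With this induction hypothesis, that whole second stage disappears.

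\paragraph{Outline.}
Section~\ref{sec:prelim} recalls standard material, and Section~\ref{sec:construction} proves Theorem~\ref{thm:main}. Section~\ref{sec:algo}, which is not needed for the theorem, explains how to write the LP down.

\section{Preliminaries.} \label{sec:prelim}

We assume throughout that $n \geqslant 2$ and $0 < D \leqslant s([n])$, since Theorem~\ref{thm:main} is trivial otherwise.

\subsection{Extended Formulations, Intersections and Unions.} \label{sec:sub:EF}

\begin{Definition}
An \emph{extended formulation} of a polytope $P \subseteq \R^n$ is a system of linear equations and inequalities in variables $(x,y)$ whose solution set projects onto $P$ in the $x$-space. Its \emph{size} is the number of inequalities, and $\xc(P)$ denotes the least possible size.
\end{Definition}

For polytopes $P_1, \ldots, P_m \subseteq \R^n$ we have
\begin{equation} \label{eq:xc}
\xc\Big(\bigcap_{j=1}^m P_j\Big) \leqslant \sum_{j=1}^m \xc(P_j)
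\qquad \text{and} \qquad
\xc\Big(\conv \bigcup_{j=1}^m P_j\Big) \leqslant \sum_{j=1}^m \big(\xc(P_j) + 1\big)\,.
\end{equation}
For the first bound, impose all the systems on the same $x$. The second is due to Balas~\cite{Balas79}: discard the empty $P_j$, write the system of each remaining $P_j$ in its own variables $(x^j,y^j)$ with the right-hand side multiplied by a new variable $\lambda_j \geqslant 0$, and add the equations $x = \sum_j x^j$ and $\sum_j \lambda_j = 1$.

\subsection{The Knapsack Cover Relaxation.}

We use the notation $X(w,d)$ and $K(w,d)$ for all $w \in \R^n_{\geqslant 0}$ and all $d \in \R$. The set $K(w,d)$ is convex, and it equals $[0,1]^n$ when $d \leqslant 0$. For completeness we prove the bound on its integrality gap, following Faenza, Malinovi\'c, Mastrolilli and Svensson~\cite{FMMS18}.

\begin{Lemma}[\cite{CFLP00}] \label{lem:gap}
For all $x \in K(s,D)$ and $c \in \R^n_{\geqslant 0}$, some point of $X(s,D)$ has cost at most $2c^\intercal x$.
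\end{Lemma}

\begin{proof}
Let $A := \{i \mid x_i \geqslant 1/2\}$, so that $c(A) \leqslant 2\sum_{i \in A} c_i x_i$. We are done unless $U := D - s(A) > 0$. In that case, by~(\ref{eq:KC}), the vector $(2x_i)_{i \notin A}$ lies in the polytope
\[
\Big\{z \in [0,1]^{[n] \smallsetminus A} \;\Big|\; \sum_{i \notin A} \min\{s_i,U\}\, z_i \geqslant 2U\Big\}\,.
\]
A cheapest vertex $z$ of this polytope has at most one fractional coordinate, which contributes at most $U$ to the sum. Hence $B := \{i \notin A \mid z_i = 1\}$ satisfies $s(B) \geqslant U$ and $c(B) \leqslant 2\sum_{i \notin A} c_i x_i$. The characteristic vector of $A \cup B$ is the required point.
\end{proof}

\section{A Recursive LP Relaxation for Min-Knapsack.} \label{sec:construction}

We first show that knapsack cover inequalities survive the addition of constraints. We then use this fact twice, once to pass from real sizes to integer ones, and once to halve the number of bits.

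\subsection{Adding Constraints.}

\begin{Lemma} \label{lem:sum}
Let $(s,D) = \sum_{j=1}^m \lambda_j (w^j,d^j)$, where $\lambda_j > 0$, $w^j \in \R^n_{\geqslant 0}$ and $d^j \in \R$. Here $D$ may have any sign. Then $\bigcap_{j=1}^m K(w^j,d^j) \subseteq K(s,D)$.
\end{Lemma}

\begin{proof}
Scaling the sizes and the demand by $\lambda > 0$ only scales the inequalities~(\ref{eq:KC}). By induction on $m$, it thus suffices to prove that $K(v,d) \cap K(w,e) \subseteq K(v+w,d+e)$.

Let $x \in K(v,d) \cap K(w,e)$ and $A \subseteq [n]$. Put $V := d - v(A)$ and $W := e - w(A)$, and suppose that $U := V + W > 0$. We have to show that
\begin{equation} \label{eq:goal}
\sum_{i \notin A} \min\{v_i + w_i, U\}\, x_i \geqslant U\,.
\end{equation}
If $V$ and $W$ are both positive, add the inequalities of $K(v,d)$ and $K(w,e)$ for the set $A$. This gives~(\ref{eq:goal}), because
\[
\min\{v_i,V\} + \min\{w_i,W\} \leqslant \min\{v_i+w_i,U\}\,.
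\]
Otherwise, say $W \leqslant 0$, so that $0 < U \leqslant V$. Multiply the inequality of $K(v,d)$ for the set $A$ by $U/V \leqslant 1$. This gives~(\ref{eq:goal}), because
\[
\frac{U}{V} \min\{v_i,V\} \leqslant \min\{v_i+w_i,U\}\,. \qedhere
\]
\end{proof}

\subsection{The Construction.}

The main lemma deals with integer sizes of at most $2^k$ bits.

\begin{Lemma} \label{lem:main}
For every integer $k \geqslant 0$, every $w \in \Z^n_{\geqslant 0}$ with entries smaller than $2^{2^k}$ and every $d \in \Z$, there is a polytope $R_k(w,d)$ such that
\[
X(w,d) \subseteq R_k(w,d) \subseteq K(w,d)
\qquad \text{and} \qquad
\xc(R_k(w,d)) < (2n+2)^{k+1}\,.
\]
\end{Lemma}

Let us first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vector $(s,D)$ belongs to the pointed polyhedral cone
\[
C := \{(w,d) \in \R^{n+1}_{\geqslant 0} \mid w^\intercal x \geqslant d \text{ for all } x \in X(s,D)\}\,.
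\]
By Carath\'eodory's theorem, it is a positive combination of $m \leqslant n+1$ generators $(w^j,d^j)$ of extreme rays of $C$. Each extreme ray is determined by $n$ linearly independent equations with coefficients in $\{0,\pm 1\}$. By Cramer's rule, we may therefore take the generators to be integer vectors with entries at most $n! < n^n$. Put $k := \lceil \log (n \log n) \rceil$, so that $n^n \leqslant 2^{2^k}$, and let
\[
R := \bigcap_{j=1}^m R_k(w^j,d^j)\,.
\]
Since $(w^j,d^j) \in C$, we have $X(s,D) \subseteq X(w^j,d^j)$ for all $j$, and so $X(s,D) \subseteq R$. By Lemmas~\ref{lem:main} and~\ref{lem:sum}, we have $R \subseteq \bigcap_j K(w^j,d^j) \subseteq K(s,D)$. By~(\ref{eq:xc}),
\[
\xc(R) \leqslant (n+1)(2n+2)^{k+1} = n^{(1+o(1))\log n}\,.
\]
The integrality gap of $R$ is at most $2$ by Lemma~\ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on $k$. For $k = 0$ we have $w \in \{0,1\}^n$, and we let
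\[
R_0(w,d) := \{x \in [0,1]^n \mid w^\intercal x \geqslant d\}\,.
\]
This polytope contains $X(w,d)$ and is defined by $2n+1$ inequalities. If the integer $U = d - w(A)$ is positive, then $\min\{w_i,U\} = w_i$ for all $i$, and every $x \in R_0(w,d)$ satisfies $\sum_{i \notin A} w_i x_i \geqslant d - w(A) = U$. Thus $R_0(w,d) \subseteq K(w,d)$.

For $k \geqslant 1$, let $M := 2^{2^{k-1}}$ and split the sizes into their high and low halves:
\[
w = Mh + \ell \qquad \text{with } h, \ell \in \{0,\ldots,M-1\}^n\,.
\]
Put $q := \lceil d/M \rceil$ and define
\begin{equation} \label{eq:recursion}
R_k(w,d) := \conv \bigcup_{t = q-n}^{q} \Big( R_{k-1}(h,\,t) \cap R_{k-1}(\ell,\, d - Mt) \Big)\,.
\end{equation}
Here $q - t$ plays the role of the carry. We check the three required properties.

\medskip \noindent
\emph{It contains $X(w,d)$.} Let $x \in X(w,d)$ and $t := \min\{h^\intercal x, q\}$. Since $\ell^\intercal x \leqslant nM$, the integer $h^\intercal x$ is at least $d/M - n$, and so $q - n \leqslant t \leqslant q$. Clearly $h^\intercal x \geqslant t$. We also have $\ell^\intercal x \geqslant d - Mt$: if $t = h^\intercal x$ this is the inequality $w^\intercal x \geqslant d$, and if $t = q$ the right-hand side is at most $0$. By induction, $x$ lies in the term of~(\ref{eq:recursion}) with index $t$.

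\medskip \noindent
\emph{It is contained in $K(w,d)$.} By induction, the term with index $t$ is contained in $K(h,t) \cap K(\ell,d-Mt)$. Since
\[
(w,d) = M \cdot (h,t) + (\ell,\, d - Mt)\,,
\]
Lemma~\ref{lem:sum} shows that every term is contained in the convex set $K(w,d)$. Hence so is $R_k(w,d)$.

\medskip \noindent
\emph{It is small.} By induction and~(\ref{eq:xc}), each of the $n+1$ terms has an extended formulation of size at most $2(2n+2)^k - 2$. Applying~(\ref{eq:xc}) once more,
\[
\xc(R_k(w,d)) \leqslant (n+1)\big(2(2n+2)^k - 1\big) < (2n+2)^{k+1}\,. \qedhere
\]
\end{proof}

\section{Algorithmic Aspects.} \label{sec:algo}

Suppose that $s$ and $D$ are integral and that the sizes have at most $L \geqslant 2$ bits. We can then skip Carath\'eodory's theorem and use $R_k(s,D)$ itself, with $k = \lceil \log L \rceil$.

To carry out the operations of Section~\ref{sec:sub:EF}, we only need to recognize the empty terms of~(\ref{eq:recursion}). If $d \leqslant w([n])$, then $R_k(w,d)$ contains the all-ones vector. Otherwise it is empty, by~(\ref{eq:KC}) for $A = [n]$. So the term with index $t$ is nonempty exactly when $t \leqslant h([n])$ and $d - Mt \leqslant \ell([n])$. The recursion tree has $O((2n+2)^k)$ nodes. Each node contributes $n^{O(1)}$ variables and constraints, and all coefficients have $O(L + \log n)$ bits. The LP can therefore be written down, and solved, in time $n^{O(\log L)}$ times a polynomial in the encoding length of $c$. This is quasi-polynomial when $L = n^{O(1)}$.

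Longer rational data can be shortened first. Given $u \in \mathbb{Q}^m$ and a positive integer $N$, the algorithm of Frank and Tardos~\cite{FT87} finds in polynomial time a vector $\tilde u \in \Z^m$ with entries of $O(m^3 + m^2 \log N)$ bits, such that $u^\intercal b$ and $\tilde u^\intercal b$ have the same sign for all $b \in \Z^m$ with $\|b\|_1 < N$. For $u = (s,D)$ and $N = n+2$, this yields nonnegative $O(n^3)$-bit data $(\tilde s, \tilde D)$ with $X(\tilde s,\tilde D) = X(s,D)$. The resulting LP has size $n^{O(\log n)}$. It implies the knapsack cover inequalities of the equivalent constraint $\tilde s^\intercal x \geqslant \tilde D$, so its integrality gap is again at most $2$.

\section{Conclusion.}

The recursion~(\ref{eq:recursion}) and Lemma~\ref{lem:sum} suffice to prove the main theorem of~\cite{BFHS18}, with gap $2$ in place of $2+\varepsilon$. The relaxation also has a direct meaning, as a nested disjunction over carries. Since it implies~(\ref{eq:KC}) exactly, it can replace these inequalities row by row in any capacitated covering problem without weakening the LP.

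We have not treated the flow cover inequalities, to which Bazzi \emph{et al.} extend their protocol. We also leave open whether min-knapsack has a polynomial-size LP relaxation with constant integrality gap.

\end{document}
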